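\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\T}{{\mathsf{T}}}
\newcommand{\lo}[1]{{\setminus #1}}

\title{A short proof of the proliferation of support vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hard-margin support vector machine (SVM) is determined by its support vectors, the training examples that carry positive dual weight.
Hsu, Muthukumar, and Xu proved that, with independent sub-Gaussian features, all $n$ examples are likely to be support vectors once the effective dimension is large compared to $n\log n$.
Their proof rests on a bound for the smallest eigenvalue of a random Gram matrix.
In this paper, we (1) give a short proof that uses no matrix analysis, only scalar Chernoff bounds, and (2) obtain from it a slightly stronger estimate with explicit constants, as well as their companion theorem for Haar features.
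\end{abstract}

\section{Introduction}
\label{sec:intro}

Given linearly separable examples $(x_1,y_1),\dotsc,(x_n,y_n)\in\R^d\times\{-1,+1\}$, the homogeneous hard-margin support vector machine (SVM)~\cite{cortes} returns the solution $w^\star$ of
\begin{equation}
  \min_{w\in\R^d}\ \tfrac12\|w\|^2
  \qquad\text{subject to}\quad y_ix_i^\T w\ge1\quad\text{for all $i=1,\dotsc,n$}.
  \label{eq:primal}
\end{equation}
The solution is a positive combination of some of the vectors $y_ix_i$, and the examples that take part in it are the \emph{support vectors}.
Classical generalization bounds are useful when there are few of them.
In high dimensions, however, every example may be one.
The SVM then equals the least norm interpolation of the labels, and can be studied with tools from linear regression~\cite{muthukumar}.
The main theorem of Hsu, Muthukumar, and Xu~\cite[Theorem~1]{hmx} shows that this \emph{proliferation} occurs for anisotropic sub-Gaussian features and very general labels, at effective dimension of order $n\log n$.

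In this paper, we derive that theorem from two observations.
First, if example $i$ is not a support vector, then the SVM trained without it is still $w^\star$.
A direction computed without looking at $x_i$ therefore gives $y_ix_i$ a component as large as the margin $1/\|w^\star\|$, which is unlikely if the margin is large.
Second, the margin is large, because the sum of the unit vectors $y_jx_j/\|x_j\|$ already separates the data well.
Checking this again requires only that $x_i$ has a small component along a direction computed from the other examples.
So the whole proof is a union bound over $2n$ inner products and $n$ norms.

\subsection*{Related work}

Muthukumar et al.~\cite{muthukumar} established proliferation for Gaussian features.
Hsu, Muthukumar, and Xu~\cite{hmx} weakened the hypotheses by reducing the question to leave-one-out least squares, which they controlled through the smallest eigenvalue of the Gram matrix.
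Theirs is the closest earlier argument.
We borrow from it the step of conditioning on all examples but one and applying a sub-Gaussian tail bound; Section~\ref{sec:comparison} compares the two proofs.

Ardeshir, Sanford, and Hsu~\cite{ardeshir} gave a geometric proof of the same reduction, showed that the order $n\log n$ is necessary for isotropic features, and located the Gaussian threshold at $2n\log n$.
Extensions to mixture models~\cite{wang,cao,hashimoto} and to kernels~\cite{kaushik} also rely on the concentration of a Gram matrix, or of a part of it.
Frei, Vardi, Bartlett, and Srebro~\cite[Section~3]{frei} obtain positive dual weights directly from the optimality conditions.
They assume, however, that the squared norms exceed $n\max_{i\ne j}|x_i^\T x_j|$ by a constant factor, which for isotropic Gaussian data requires dimension at least of order $n^2$.
We know of no earlier proof that reaches $n\log n$ without a spectral estimate.

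The ingredients of our proof have a long history.
That an example of zero dual weight can be deleted is the basis of the classical leave-one-out bound for the SVM~\cite{vapnik}.
The sum of the signed examples is Hebb's rule, familiar from the capacity analysis of associative memories~\cite{mceliece}.
Baldi and Vershynin~\cite{baldi} study this rule for sub-Gaussian data with controlled norms, and Chatterji and Long~\cite{chatterji} use the same sum to verify separability when $d\gtrsim n^2\log n$.
Normalizing the examples also appears in~\cite{hashimoto}.
Our lower bound on the norms is a case of an inequality of Maurer~\cite{maurer}, whose proof we include.
What we add is the combination of these ideas in Lemma~\ref{lem:criterion}, where the length of the Hebbian sum is bounded in terms of itself.

\section{Setting}
\label{sec:setting}

We recall the optimality conditions for the SVM and the data model of~\cite{hmx}.

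\subsection{SVM optimization problem}
\label{sec:svm}

The dual of~\eqref{eq:primal} is to maximize $\sum_j\alpha_j-\frac12\|\sum_j\alpha_jy_jx_j\|^2$ over $\alpha\in[0,\infty)^n$.
We use the Karush--Kuhn--Tucker conditions in the following textbook form~\cite[Sections~5.2.3 and~5.5.3]{boyd}.
If~\eqref{eq:primal} is feasible, then it has a unique solution $w^\star$, the dual maximum is attained, and every dual maximizer $\alpha$ satisfies
\begin{equation}
  w^\star=\sum_j\alpha_jy_jx_j
  \qquad\text{and}\qquad
  \alpha_j\,(y_jx_j^\T w^\star-1)=0\quad\text{for all $j$}.
  \label{eq:kkt}
\end{equation}
Conversely, a feasible vector that satisfies~\eqref{eq:kkt} for some $\alpha\in[0,\infty)^n$ is the solution.

We say that \emph{every example is a support vector} if~\eqref{eq:primal} is feasible and all coordinates of every dual maximizer are positive.
By~\eqref{eq:kkt}, all examples then lie exactly on the margin, so both customary meanings of the term are covered.\footnote{Invertibility of the Gram matrix also follows, although we never use it.
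Suppose that $\sum_jc_jy_jx_j=0$ with $c\ne0$.
The inner product with $w^\star$ gives $\sum_jc_j=0$, so the dual objective is constant on the line through a maximizer $\alpha$ in direction $c$.
Following this line to the boundary of $[0,\infty)^n$ would produce a maximizer with a zero coordinate.}

\subsection{Data model}
\label{sec:data}

\paragraph{Feature model.}
Fix $\lambda\in(0,\infty)^d$, put $\Lambda:=\operatorname{diag}(\lambda)$, and let $x_i:=\Lambda^{1/2}z_i$.
There are two choices for the random vectors $z_1,\dotsc,z_n$.
\begin{enumerate}
  \item \emph{Independent features.}
  The $nd$ coordinates $z_{i,j}$ are independent, with mean $0$ and variance $1$, and $\E e^{az_{i,j}}\le e^{va^2/2}$ for all $a\in\R$.
  \item \emph{Haar features.}
  Here $d\ge n$, and $z_i/\sqrt d$ is row $i$ of a Haar-distributed orthogonal matrix of order $d$.
\end{enumerate}

\paragraph{Label model.}
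Given all the feature vectors, the labels are independent, and the law of $y_i$ is a function of $x_i$ alone.
Fixed labels and generalized linear models are examples.

Let $\cF_i$ be the $\sigma$-field generated by $(x_j,y_j)_{j\ne i}$.
The law of $(y_j)_{j\ne i}$ given all the feature vectors does not involve $x_i$.
Hence $x_i$ has the same conditional law given $\cF_i$ as given $(x_j)_{j\ne i}$.
We need nothing else about the labels.

\subsection{Additional notation}

An unmarked norm is Euclidean.
A real random variable $\xi$ is \emph{sub-Gaussian with parameter} $\kappa>0$ if $\E e^{a\xi}\le e^{\kappa a^2/2}$ for all $a\in\R$.
Markov's inequality with $a=\pm b/\kappa$ then gives
\begin{equation}
  \Pr(|\xi|>b)\le2e^{-b^2/(2\kappa)}\qquad\text{for all $b>0$}.
  \label{eq:tail}
\end{equation}

\section{Main results}
\label{sec:results}

We state the two probability bounds first, and then the deterministic lemma behind both; the proofs follow in Section~\ref{sec:proofs}.
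As in~\cite{hmx}, the bounds involve the effective dimensions
\[
  d_2:=\frac{\|\lambda\|_1^2}{\|\lambda\|_2^2}
  \qquad\text{and}\qquad
  d_\infty:=\frac{\|\lambda\|_1}{\|\lambda\|_\infty},
\]
which satisfy $d_\infty\le d_2\le d$.

\subsection{Sufficient conditions}

\begin{theorem}
\label{thm:independent}
With independent features, every example is a support vector except on an event of probability at most
\begin{equation}
  n\exp\Bigl(-\frac{d_2}{128\,v^2}\Bigr)+4n\exp\Bigl(-\frac{d_\infty}{64\,vn}\Bigr).
  \label{eq:ours}
\end{equation}
\end{theorem}

Theorem~1 of~\cite{hmx} asserts that, for some universal $c,C>0$, the failure probability is at most
\begin{equation}
  \exp\Bigl(-c\min\Bigl\{\frac{d_2}{v^2},\frac{d_\infty}{v}\Bigr\}+Cn\Bigr)
  +\exp\Bigl(-c\,\frac{d_\infty}{vn}+C\log n\Bigr).
  \label{eq:theirs}
\end{equation}
This follows from~\eqref{eq:ours} with $c=1/256$ and $C=4$.
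For $n\ge2$, compare term by term, using $n\le e^{4n}$ and $4n\le n^4$.
For $n=1$, the whole of~\eqref{eq:ours} is at most the first term of~\eqref{eq:theirs}, since $5\le e^4$.
Our bound also relaxes the requirement $d_2\gg v^2n$ to $d_2\gg v^2\log n$, which is a gain when $v\gg\log n$.

\begin{theorem}
\label{thm:haar}
With Haar features, every example is a support vector except on an event of probability at most
\[
  6n\exp\Bigl(-\frac{d_\infty}{256\,n}\Bigr).
\]
\end{theorem}

The failure bound in Theorem~2 of~\cite{hmx} is
\[
  \exp(-c\,d_\infty+Cn)+\exp\Bigl(-c\,\frac{d-n+1}{d}\cdot\frac{d_\infty}{n}+C\log n\Bigr).
\]
With the same $c$ and $C$ as above, our bound is at most the second term when $n\ge2$, and at most the first when $n=1$.

\subsection{A deterministic criterion}

Let $u_j:=y_jx_j/\|x_j\|$, with $u_j:=0$ if $x_j=0$.
For each $i$, we form two vectors from the examples other than $i$:
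\begin{itemize}
  \item $s_\lo{i}:=\sum_{j\ne i}u_j$;
  \item $w_\lo{i}$, the solution of~\eqref{eq:primal} with constraint $i$ removed (or $0$, if that problem is infeasible).
\end{itemize}
Both are $\cF_i$-measurable, being semialgebraic functions of $(x_j,y_j)_{j\ne i}$.

\begin{lemma}
\label{lem:criterion}
Let $\rho>0$ and $t:=\rho/(4\sqrt n)$.
Suppose that, for all $i=1,\dotsc,n$,
\[
  \text{\rm(a)}\ \ \|x_i\|\ge\rho,\qquad
  \text{\rm(b)}\ \ |x_i^\T s_\lo{i}|\le t\|s_\lo{i}\|,\qquad
  \text{\rm(c)}\ \ |x_i^\T w_\lo{i}|\le t\|w_\lo{i}\|.
\]
Then every example is a support vector.
\end{lemma}

\subsection{Comparison with the original proof}
\label{sec:comparison}

The proof in~\cite{hmx} has four parts:
(i) an algebraic criterion in terms of inverse Gram matrices, obtained from Cramer's rule and the matrix determinant lemma;
(ii) a bound on the probability that these matrices are singular;
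(iii) a bound on their smallest eigenvalues, by a net of size $9^n$ and the Hanson--Wright inequality; and
(iv) a conditional sub-Gaussian tail bound.
Haar features require a further eigenvalue argument.
Part~(i) can be shortened, geometrically~\cite{ardeshir} or by a Schur complement, but this leaves~(ii) and~(iii) in place.

We keep~(iv), and replace the other three parts by Lemma~\ref{lem:criterion} and a lower tail bound for the length of one vector.
The saving is possible because an eigenvalue bound controls all linear combinations of the examples at once.
We need only a margin for the observed labels, and a single separating vector certifies that.
As a by-product, the core of the argument (Lemma~\ref{lem:probability}) does not require independent coordinates.

Our criterion is sufficient but not necessary.
We do not address the converse results of~\cite{hmx,ardeshir} or the sharp constant in the threshold.

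\section{Proofs}
\label{sec:proofs}

The complete proof of Theorem~\ref{thm:independent} consists of Sections~\ref{sec:proof-criterion} and~\ref{sec:proof-independent}, together with the Chernoff bound in Lemma~\ref{lem:norm}.

\subsection{Proof of Lemma~\ref{lem:criterion}}
\label{sec:proof-criterion}

\paragraph{The margin exceeds $t$.}
Put $s:=\sum_ju_j$ and $r:=\|s\|/\sqrt n$.
Since $s=u_i+s_\lo{i}$ and $u_i$ is a unit vector, (a) and~(b) give
\begin{equation}
  |u_i^\T s-1|
  =\frac{|x_i^\T s_\lo{i}|}{\|x_i\|}
  \le\frac{\|s_\lo{i}\|}{4\sqrt n}
  \le\frac{\|s\|+1}{4\sqrt n}
  \le\frac{r+1}{4}
  \qquad\text{for all $i$}.
  \label{eq:self}
\end{equation}
The average of $u_i^\T s$ over $i$ is $\|s\|^2/n=r^2$.
Hence $r^2-1\le(r+1)/4$, and dividing by $r+1$ gives $r\le5/4$.
Returning to~\eqref{eq:self}, we find $u_i^\T s\ge(3-r)/4>r/4$, so
\[
  y_ix_i^\T s=\|x_i\|\,u_i^\T s>\frac{\rho r}{4}=t\|s\|
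  \qquad\text{for all $i$}.
\]
Thus $s/\min_i(y_ix_i^\T s)$ is feasible for~\eqref{eq:primal} and has norm less than $1/t$.
It follows that $t\|w^\star\|<1$.

\paragraph{No dual weight vanishes.}
Suppose that some dual maximizer has $\alpha_i=0$.
Then~\eqref{eq:kkt} shows that $w^\star$ satisfies the optimality conditions of the problem with constraint $i$ removed, so $w^\star=w_\lo{i}$.
By~(c),
\[
  1\le y_ix_i^\T w^\star\le|x_i^\T w_\lo{i}|\le t\|w_\lo{i}\|=t\|w^\star\|<1,
\]
a contradiction.
\qed

\subsection{Proof of Theorem~\ref{thm:independent}}
\label{sec:proof-independent}

We state the union bound in a form that serves both theorems.

\begin{lemma}
\label{lem:probability}
Let $\rho,\sigma>0$.
Suppose that $\E[e^{f^\T x_i}\mid\cF_i]\le e^{\sigma^2\|f\|^2/2}$ for all $i$ and all $f\in\R^d$.
Then every example is a support vector except on an event of probability at most
\[
  \sum_{i=1}^n\Pr(\|x_i\|<\rho)+4n\exp\Bigl(-\frac{\rho^2}{32\,\sigma^2n}\Bigr).
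\]
\end{lemma}

\begin{proof}
Let $f$ be $s_\lo{i}$ or $w_\lo{i}$, and condition on $\cF_i$, which fixes $f$.
If $f=0$, the corresponding inequality in Lemma~\ref{lem:criterion} holds trivially.
Otherwise $x_i^\T f/\|f\|$ is conditionally sub-Gaussian with parameter $\sigma^2$, so by~\eqref{eq:tail} the inequality fails with probability at most $2e^{-t^2/(2\sigma^2)}$, where $t^2=\rho^2/(16n)$.
Sum over the $2n$ inequalities in~(b) and~(c) and the $n$ inequalities in~(a).
\end{proof}

With independent features, $x_i$ is independent of $\cF_i$, and
\[
  \E e^{f^\T x_i}
  =\prod_{j=1}^d\E e^{f_j\sqrt{\lambda_j}\,z_{i,j}}
  \le e^{v\|\lambda\|_\infty\|f\|^2/2}.
\]
So we may take $\sigma^2:=v\|\lambda\|_\infty$.
Take also $\rho^2:=\|\lambda\|_1/2$.
Since $\|x_i\|^2=\sum_j\lambda_jz_{i,j}^2$, Lemma~\ref{lem:norm} gives $\Pr(\|x_i\|<\rho)\le e^{-d_2/(128v^2)}$.
Lemma~\ref{lem:probability} now yields~\eqref{eq:ours}.
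\qed

\subsection{Proof of Theorem~\ref{thm:haar}}

We may assume $d\ge2n$, since otherwise $d_\infty<2n$ and the bound exceeds $1$.
Put $m:=d-n+1\ge d/2$.
By the invariance of Haar measure, the law of $z_i$ given $\cF_i$ is uniform on the sphere of radius $\sqrt d$ in the $m$-dimensional subspace orthogonal to the other $z_j$.
Let $P$ be the orthogonal projection onto this subspace.
By Lemma~\ref{lem:sphere},
\[
  \E[e^{f^\T x_i}\mid\cF_i]
  \le\exp\Bigl(\frac{d\,\|P\Lambda^{1/2}f\|^2}{2m}\Bigr)
  \le e^{\|\lambda\|_\infty\|f\|^2},
\]
so we may take $\sigma^2:=2\|\lambda\|_\infty$.

Take $\rho^2:=\|\lambda\|_1/4$.
Unconditionally, $z_i$ has the law of $\sqrt d\,g/\|g\|$, where $g$ is standard Gaussian in $\R^d$.
Hence
\[
  \Pr(\|x_i\|<\rho)
  \le\Pr\Bigl(\sum_j\lambda_jg_j^2<\frac{\|\lambda\|_1}{2}\Bigr)+\Pr(\|g\|^2>2d)
  \le e^{-d_2/128}+(2/e)^{d/2},
\]
by Lemma~\ref{lem:norm} with $v=1$ and by Markov's inequality with $\E e^{\|g\|^2/4}=2^{d/2}$.
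Since $(2/e)^{1/2}\le e^{-1/7}$ and $d\ge d_2\ge d_\infty$, each of the last two terms is at most $e^{-d_\infty/(256n)}$.
Lemma~\ref{lem:probability} bounds the failure probability by $(2n+4n)\,e^{-d_\infty/(256n)}$.
\qed

\appendix

\section{Probabilistic inequalities}

Both lemmas below are known.
The first is a case of Maurer's inequality~\cite{maurer}.
The second is folklore, and is needed only for Haar features.

\begin{lemma}
\label{lem:norm}
Let $\xi_1,\dotsc,\xi_d$ be independent and sub-Gaussian with parameter $v$, with $\E\xi_j^2=1$.
Then
\[
  \Pr\Bigl(\sum_j\lambda_j\xi_j^2<\frac{\|\lambda\|_1}{2}\Bigr)\le\exp\Bigl(-\frac{d_2}{128\,v^2}\Bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:tail}, $\E\xi_j^4\le\int_0^\infty8b^3e^{-b^2/(2v)}\,db=16v^2$.
Since $e^{-q}\le1-q+q^2/2$ for $q\ge0$, every $a>0$ satisfies
\[
  \E e^{-a\lambda_j\xi_j^2}\le1-a\lambda_j+8v^2a^2\lambda_j^2\le\exp(-a\lambda_j+8v^2a^2\lambda_j^2).
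\]
By independence and Markov's inequality, the probability in question is at most
\[
  \exp\bigl(-a\|\lambda\|_1/2+8v^2a^2\|\lambda\|_2^2\bigr).
\]
Choose $a:=\|\lambda\|_1/(32v^2\|\lambda\|_2^2)$.
\end{proof}

\begin{lemma}
\label{lem:sphere}
If $\theta$ is uniform on the unit sphere of $\R^m$, then $\E e^{f^\T\theta}\le e^{\|f\|^2/(2m)}$ for all $f\in\R^m$.
\end{lemma}

\begin{proof}
Write a standard Gaussian vector in $\R^m$ as $g=R\theta$, with $R=\|g\|$ independent of $\theta$.
For each integer $k\ge1$, Jensen's inequality gives $\E R^{2k}\ge m^k$, and hence $\E(f^\T\theta)^{2k}\le\E(f^\T g/\sqrt m)^{2k}$.
The odd moments of both variables vanish.
Summing the exponential series gives $\E e^{f^\T\theta}\le\E e^{f^\T g/\sqrt m}=e^{\|f\|^2/(2m)}$.
\end{proof}

\end{document}
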